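# The exact threshold for pathological solutions of elliptic equations with continuous coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jin, Maz'ya and Van Schaftingen found a continuous elliptic matrix $A$ and a $W^{1,1}$ solution of $\operatorname{div}(A\nabla u)=0$ that lies in no $W^{1,p}$ with $p>1$. Brezis had shown that this is impossible for Dini coefficients. We give a necessary and sufficient condition on a square-Dini modulus of continuity for such solutions to exist, both for matrix and for scalar coefficients. The threshold is not the Dini condition: it lies at the modulus $\kappa/\log(1/r)$, for an explicit $\kappa$. Whenever such solutions exist, they can be made singular in every open subset of a ball. We also construct Hölder continuous, compactly supported examples with scalar log-Hölder coefficients.

## 1. Introduction

Let $n\ge2$ and let $B$ be the unit ball of $\mathbb R^n$. A *coefficient* is a continuous map $A$ from an open set $\Omega\subset\mathbb R^n$ to the symmetric positive definite matrices. It is *scalar* if $A=aI$. A *solution* is a function $u\in W^{1,1}_{\rm loc}(\Omega)$ with $\operatorname{div}(A\nabla u)=0$ in distributions. It is *pathological* if $u\notin W^{1,p}_{\rm loc}(\Omega)$ for every $p>1$.

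### Known results

Brezis [2,3] proved the following theorem, which we use.

**Theorem B.** *For any coefficient, a solution that is not pathological lies in $W^{1,q}_{\rm loc}$ for all $q<\infty$.*

Settling a conjecture of Serrin [10], he also proved that Dini continuous coefficients admit no pathological solutions. Dong and Kim [4] extended this to Dini mean oscillation. For a class defined by a modulus of continuity, their condition again requires a Dini modulus.

Jin, Maz'ya and Van Schaftingen [5] constructed pathological solutions, even with $\nabla u\in L\log L$, and deduced non-uniqueness for the Dirichlet problem in $W^{1,1}$. Their solutions are unbounded and singular at a single point. Their coefficients are anisotropic, with modulus of order $1/\log(1/r)$. Such point singularities also follow from asymptotic formulas of Kozlov and Maz'ya [7]. For *discontinuous* scalar coefficients in the plane, Astala, Faraco and Székelyhidi [1] constructed Hölder continuous solutions with infinite energy on every disc.

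To my knowledge, the gap between Dini moduli and the examples of [5] has remained open, and no bounded pathological solution was known for continuous coefficients.

### New results

A *modulus* is a continuous, concave, nondecreasing function $\omega\not\equiv0$ on $[0,\infty)$ with $\omega(0)=0$. We fix a modulus satisfying the square-Dini condition
$$\int_0^1\omega(s)^2\,\frac{ds}{s}<\infty. \tag{1}$$
This allows $\omega=\log^{-s}(1/r)$ for all $s>1/2$, while the transition occurs at $s=1$.

We say that $A$ has *oscillation at most $\delta$* on a set if $e^{-\delta}M\le A\le e^{\delta}M$ there, for some constant positive definite matrix $M$. For $A=aI$ this means $\sup\log a-\inf\log a\le2\delta$, and $M$ can be taken scalar.

Let $\mathcal C_{\rm mat}$ be the class of coefficients with oscillation at most $\omega(r)$ on every ball of radius $r\le1$ in their domain. Let $\mathcal C_{\rm sc}$ consist of its scalar members. Write $\langle\cdot\rangle_U$ for the mean over $U$, and $\langle\cdot\rangle_S$ for the mean over $\theta\in S^{n-1}$. Put
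$$\gamma_{\rm mat}=\Big\langle\sqrt{1+n(n-2)\theta_1^2}\Big\rangle_S,\qquad \gamma_{\rm sc}=\big\langle|n\theta_1^2-1|\big\rangle_S .$$
Throughout, $(\mathcal C,\gamma)$ is either $(\mathcal C_{\rm mat},\gamma_{\rm mat})$ or $(\mathcal C_{\rm sc},\gamma_{\rm sc})$, and
$$E(r)=\exp\Big(-\gamma\int_r^1\omega(s)\frac{ds}s\Big),\qquad J=\int_0^1E(r)\,\frac{dr}r .$$

**Theorem 1.** *Some coefficient in $\mathcal C$ admits a pathological solution if and only if $J<\infty$. More precisely:*

*(a) If $J=\infty$ and $A\in\mathcal C$, every solution lies in $W^{1,q}_{\rm loc}$ for all $q<\infty$.*

*(b) If $J<\infty$, there is $A\in\mathcal C$ on $\mathbb R^n$, equal to $I$ outside $B$, whose solutions in $W^{1,1}_0(B)$ form an infinite-dimensional space. A residual set of these solutions lies in no $W^{1,p}(U)$ with $p>1$ and $U\subset B$ open and nonempty.*

**Theorem 2.** *Let $\omega(r)=\kappa/\log(1/r)$ for small $r$, and let $\beta\ge0$. Some coefficient in $\mathcal C$ admits a pathological solution with $\nabla u\in (L\log^\beta L)_{\rm loc}$ if and only if $\gamma\kappa>1+\beta$. In that case the solution can be taken nowhere $W^{1,p}$, as in Theorem 1(b).*

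**Theorem 3.** *Let $0<\alpha<1$, $\beta\ge0$, $0<\varepsilon\le\frac12$ and $v\in C_c^\infty(B)$. There are $a:\mathbb R^n\to[1-\varepsilon,1+\varepsilon]$ and $u\in W^{1,1}(\mathbb R^n)\cap C^{0,\alpha}(\mathbb R^n)$, with $u$ and $a-1$ compactly supported in $B$, such that*
$$\operatorname{div}(a\nabla u)=0\ \text{ in }\mathbb R^n,\qquad \nabla u\in L\log^\beta L,\qquad \|u-v\|_{C^{0,\alpha}}\le\varepsilon,$$
*and $|a(x)-a(y)|\le C/\log(1/|x-y|)$ for $|x-y|\le\frac12$.*

Here are some consequences.

* In the plane, $\gamma_{\rm mat}=1$ and $\gamma_{\rm sc}=2/\pi$. So the condition $|\log a(x)-\log a(y)|\le\Lambda/\log(1/|x-y|)$ for nearby points excludes pathological solutions **if and only if $\Lambda\le\pi$**.
* If $\gamma\omega(r)=\frac1t+\frac{s}{t\log t}$ for large $t=\log(1/r)$, pathological solutions exist if and only if $s>1$.
* The explicit coefficients of [5] require $\kappa>\frac n{2(n-1)}$. Theorem 1 shows that this is optimal for $n=2$. The true threshold $1/\gamma_{\rm mat}$ is asymptotic to $\sqrt{\pi/(2n)}$ for large $n$.
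* Any nonzero $u$ in Theorem 3 is pathological, since otherwise Theorem B would allow it as a test function. So Theorem 3 strengthens Propositions 1.2–1.4 of [5] simultaneously. By Theorem 1, its modulus cannot be improved to $o(1/\log(1/r))$. We do not determine the best constant $C$ in Theorem 3.

The main new tool is Lemma 5: the averages of $\nabla u$, taken at the scales where $\omega$ halves, have summable increments in $L^1$.

Besides Theorem B, we use three standard facts:

* the interior Schauder estimates;
* the $W^{1,p}$ estimates for continuous coefficients, in the interior and for the Dirichlet problem in a ball, with constants depending on $A$ only through its ellipticity bounds and modulus of continuity;
* the Calderón–Zygmund bounds: if $\Gamma$ is the fundamental solution for a constant coefficient, then $f\mapsto\nabla(\Gamma*\operatorname{div}f)$ has weak type $(1,1)$, and has norm at most $Cq$ on $L^q$ for $q\ge2$.

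Note that $\omega(r)/r$ is nonincreasing, and that each $A\in\mathcal C$ locally satisfies $\|A(x)-A(y)\|\le C\omega(|x-y|)$. Matrix norms are operator norms.

## 2. Gradient growth for finite-energy solutions

Let $K(\theta)=n\,\theta\otimes\theta-I$. Then $\langle K\rangle_S=0$, and for every unit vector $e$,
$$\langle|Ke|\rangle_S=\gamma_{\rm mat},\qquad\langle|e\cdot Ke|\rangle_S=\gamma_{\rm sc}. \tag{2}$$

To *normalize* $A\in\mathcal C$ at $x_0$, put $G_0=A(x_0)^{1/2}$, $T=G_0/\|G_0\|$ and
$$\tilde A(y)=G_0^{-1}A(x_0+Ty)G_0^{-1}.$$
The substitution $x=x_0+Ty$ turns solutions for $A$ into solutions for $\tilde A$, and $\tilde A(0)=I$. Since $\|T\|=1$, $\tilde A$ has oscillation at most $\omega(r)$ on small balls $B_r=B_r(0)$.

Set $N(s)=\langle K(\theta)\tilde A(s\theta)\rangle_S$. We call $x_0$ *extremal* if, for some $s_0>0$,
$$\int_0^{s_0}\big|N(s)^Te_1-\gamma\omega(s)e_1\big|\,\frac{ds}s<\infty .$$

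Maz'ya and McOwen [8] showed that this spherical mean governs gradient growth under (1). We give a direct proof of the variant we need. Write $[f]_r=\langle|f|^2\rangle_{B_r}^{1/2}$.

**Lemma 4.** *There are $\tau,\vartheta,R_0\in(0,1)$ and $C$, depending only on $n$ and $\omega$, with the following properties. Let $R\le R_0$. Suppose $A(0)=I$ and $A$ has oscillation at most $\omega(r)$ on $B_r$ for all $r\le R$. In the scalar case, suppose $A$ is scalar.*

*(i) Let $\phi\in H^1(B_R)$ solve $\operatorname{div}(A\nabla\phi)=\operatorname{div}g$ with $g$ Lipschitz, and put $D=[\nabla\phi]_R+R\operatorname{Lip}g$. For every $r\le R$ there is $q\in\mathbb R^n$ with*
$$|q|\le CD\frac{E(R)}{E(r)},\qquad[\nabla\phi-q]_r\le CD\frac{E(R)}{E(r)}\big((r/R)^\vartheta+\omega(r)^\vartheta\big).$$

*(ii) If $0$ is extremal and $R$ is small enough, the $H^1$ solution $\phi$ with boundary values $x_1$ on $\partial B_R$ satisfies*
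$$E(\tau^kR)\,\langle\partial_1\phi\rangle_{B_{\tau^kR}}\ge E(R)/4\qquad\text{for all }k\ge0.$$

*Proof.* Since $A(0)=I$, we have $\|A-I\|\le C\omega(s)$ on $B_s$. The comparison matrix $M$ for $B_s$ satisfies $M\le e^{\omega(s)}I$, so $\|A-M\|\le\omega(s)+C\omega(s)^2$ there. We may replace $A$ by $A-M$ in the definition of $N(s)$, and $N(s)$ is symmetric in the scalar case. Hence (2) gives
$$\|N(s)\|\le\gamma\omega(s)+C\omega(s)^2. \tag{3}$$

Assume $g(0)=0$ and put $f=(A-I)\nabla\phi-g$, so that $\operatorname{div}(\nabla\phi+f)=0$. Define $q(r)=\langle\nabla\phi+f/n\rangle_{B_r}$. For $\rho<r$, test the equation in $B_r$ with $x_i\big(\min(\rho^{-n},|x|^{-n})-r^{-n}\big)$. The gradient of this function is
$$\big(\rho^{-n}1_{B_\rho}-r^{-n}1_{B_r}\big)e_i-|x|^{-n}Ke_i\,1_{B_r\setminus B_\rho}.$$
As $x_i|x|^{-n}$ is harmonic, Green's formula gives
$$-\int_{B_r\setminus B_\rho}|x|^{-n}Ke_i\cdot\nabla\phi=(n-1)|B|\big(\langle\partial_i\phi\rangle_{B_\rho}-\langle\partial_i\phi\rangle_{B_r}\big).$$
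We obtain the identity
$$q(\rho)-q(r)=\int_\rho^r\langle K(\theta)f(s\theta)\rangle_S\,\frac{ds}s. \tag{4}$$

Put $\rho_k=\tau^kR$, $\omega_k=\omega(\rho_k)$, $q_k=q(\rho_k)$, $X_k=[\nabla\phi-q_k]_{\rho_k}$, and
$$N_k=\int_{\rho_{k+1}}^{\rho_k}N(s)\frac{ds}s,\qquad\gamma_k=\gamma\int_{\rho_{k+1}}^{\rho_k}\omega(s)\frac{ds}s,\qquad W_k=\frac{E(R)}{E(\rho_k)}=e^{\gamma_0+\dots+\gamma_{k-1}}.$$

Let $h$ be the harmonic replacement of $\phi$ in $B_{\rho_k}$. Then $[\nabla\phi-\nabla h]_{\rho_k}\le[f]_{\rho_k}$ and $[\nabla h-\nabla h(0)]_{\rho_{k+1}}\le C_n\tau X_k$. Therefore
$$X_{k+1}\le C_n\tau X_k+2\tau^{-n/2}[f]_{\rho_k},\qquad [f]_{\rho_k}\le C\omega_k(|q_k|+X_k)+\tau^kD.$$
Fix $\tau\le\frac14$ small, and then $R_0$ small. These bounds and (4) give
$$X_{k+1}\le\tfrac12X_k+C_1\omega_k|q_k|+C_1\tau^kD,\qquad|q_{k+1}-q_k-N_kq_k|\le C_1\omega_kX_k+C_1\tau^kD. \tag{5}$$

By (3) and (5), the quantity $Y_k=|q_k|+2C_1\omega_kX_k$ satisfies
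$$Y_{k+1}\le e^{\gamma_k+C\omega_k^2}Y_k+C\tau^kD.$$
By (1), $\sum\omega_k^2$ is bounded, and it tends to $0$ as $R\to0$. So $|q_k|\le CDW_k$, and (5) then yields
$$X_k\le CDW_k\xi_k,\qquad\xi_k=2^{-k}+\sum_{j<k}2^{j-k}\omega_j .$$
Define $\vartheta$ by $\tau^\vartheta=2/3$. For $j<k$ we have $\omega_j\le C\omega_j^\vartheta\le C(3/2)^{k-j}\omega_k^\vartheta$. Hence $\xi_k\le\tau^{\vartheta k}+C\omega_k^\vartheta$. This proves (i), with $q=q_k$ for $\rho_{k+1}<r\le\rho_k$.

In (ii) we have $g=0$, so the terms $\tau^kD$ are absent from (5). The energy estimate gives $[\nabla\phi-e_1]_R\le C\omega(R)$. Thus $z_k=e_1\cdot q_k/W_k$ satisfies $z_0=1+O(\omega(R))$, and by (5),
$$|z_{k+1}-z_k|\le C\big(|N_k^Te_1-\gamma_ke_1|+\omega_k^2+\omega_k\xi_k\big).$$
Since $0$ is extremal and $\sum\omega_k\xi_k\le2\omega_0+\sum\omega_k^2$, the sum of the right-hand sides tends to $0$ as $R\to0$. So $z_k\ge\frac12$ for all $k$ when $R$ is small. Finally $|q_k-\langle\nabla\phi\rangle_{B_{\rho_k}}|\le C\omega_kW_k$, which gives (ii). ∎

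## 3. Summable increments

For large $k$, let $r_k$ be the largest number in $2^{\mathbb Z}$ with $\omega(r_k)\le2^{-k}$. By concavity,
$$2^{-k-1}<\omega(r_k)\le2^{-k},\qquad r_{k+1}\le r_k/2 .$$

**Lemma 5.** *Let $A\in\mathcal C$, let $u$ be a solution, and put $F=\nabla u$. Every $x_0\in\Omega$ lies in an open cube $Q_*\Subset\Omega$, of some side $r_{k_0}$, with the following property. For $k\ge k_0$, let $P_k$ equal $\langle F\rangle_Q$ on each dyadic subcube $Q\subset Q_*$ of side $r_k$. Then the numbers $m_k=\|P_{k+1}-P_k\|_{L^1(Q_*)}$ satisfy $\sum_k m_k<\infty$.*

*Proof.* For the cube $Q$ of centre $x$ and side $r$, put
$$Z(Q)=Z(x,r)=\big\langle|F-\langle F\rangle_Q|^{1/2}\big\rangle_Q^{\,2}.$$
Combining an exponent below one with a weak-type estimate is an idea also used in [4].

*Step 1.* We claim that, on a fixed neighbourhood $U$ of $x_0$ and for small $r$,
$$\int_UZ(x,r)\,dx\le C\omega(r)^{1/(n+3)}. \tag{6}$$
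Let $\lambda=\omega(r)^{-1/(n+3)}$ and $R=\lambda r$. As $r\to0$ we have $\lambda\to\infty$, and $R\to0$ because $\omega(r)\ge cr$. Fix $y$ near $U$, and put
$$\mu(y)=\|F\|_{L^1(B_R(y))},\qquad f=(A(y)-A)F\,1_{B_R(y)}.$$
Then $\|f\|_1\le C\lambda\omega(r)\mu(y)=C\lambda^{-n-2}\mu(y)$.

Let $w=\Gamma*\operatorname{div}f$, where $\Gamma$ is the fundamental solution for the constant matrix $A(y)$. The function $h=u-w$ solves the constant-coefficient equation in $B_R(y)$. So $h$ is smooth there and $w\in W^{1,1}_{\rm loc}(B_R(y))$. We have
$$\|w\|_{L^1(B_R(y))}\le CR\|f\|_1,\qquad\|\nabla w\|_{L^{1,\infty}(B_R(y))}\le C\|f\|_1,\qquad\sup_{B_{R/2}(y)}|\nabla^2h|\le\frac{C\mu(y)}{R^{n+1}}.$$
The first bound follows from $|\nabla\Gamma(x)|\le C|x|^{1-n}$. The second follows by mollifying $f$ and passing to the limit in the weak-type estimate. The third follows from the first, Poincaré's inequality for $u$, and the interior estimate for $h$.

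For $x\in B_r(y)$, the cube $Q$ lies in $B_{R/2}(y)$, and
$$Z(x,r)\le C\Big(\langle|\nabla w|^{1/2}\rangle_Q^2+|\langle\nabla w\rangle_Q|+r\sup_Q|\nabla^2h|\Big).$$
The first term is at most $Cr^{-n}\|f\|_1$ by the weak-type bound. The second is at most $r^{-n}\int_{\partial Q}|w|$, so its integral over $x\in B_r(y)$ is at most $Cr^{-1}\|w\|_{L^1(B_R(y))}$. Thus
$$\int_{B_r(y)}Z(x,r)\,dx\le C\lambda\|f\|_1+C\lambda^{-n-1}\mu(y)\le C\lambda^{-n-1}\mu(y).$$
Integrate in $y$, use $\int\mu(y)\,dy\le CR^n$, and divide by $r^n$. This gives (6).

*Step 2.* Fix a large $k_0$. Let the centre of $Q_*$ range over the open cube of centre $x_0$ and side $r_{k_0}$. Put $z_k=\sum|Q|Z(Q)$, summed over the dyadic subcubes of $Q_*$ of side $r_k$. By (6), the mean of $z_k$ over the centres is at most $C2^{-k/(n+3)}$. So we can choose the centre with $\sum z_k<\infty$.

For any vectors $a,b$,
$$|a+b|\ge|a|+|b|-2\sqrt{|a||b|}.$$
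Apply this to $a=P_{k+1}-P_k$ and $b=F-P_{k+1}$. Since $a$ is constant on the cubes of side $r_{k+1}$, Cauchy–Schwarz gives
$$2\int_{Q_*}\sqrt{|a||b|}\le2\sqrt{m_kz_{k+1}}\le\tfrac12m_k+2z_{k+1}.$$
Therefore
$$\tfrac12m_k\le\|F-P_k\|_{L^1(Q_*)}-\|F-P_{k+1}\|_{L^1(Q_*)}+2z_{k+1}.$$
Summing over $k$ proves the lemma. ∎

## 4. Regularity

### Proof of Theorem 1(a)

We use duality, as in [3]. Keep the notation of Lemma 5. Take a ball $B'\Subset Q_*$ containing $x_0$, and $\chi\in C_c^\infty(B')$ equal to $1$ near $x_0$.

Let $A_l=A*\varphi_l$, where $\varphi_l$ is a standard even mollifier supported in $B_{r_l}$. An oscillation bound on a given ball is preserved under convex combinations and uniform limits. So, for large $l$, $A_l$ belongs to $\mathcal C$ on a fixed neighbourhood of $\overline{Q_*}$.

Given $g\in C_c^\infty(B';\mathbb R^n)$, let $\phi_l\in H^1_0(B')$ solve $\operatorname{div}(A_l\nabla\phi_l)=\operatorname{div}g$. It is smooth, and $\|\phi_l\|_{W^{1,2n}}\le C\|g\|_{2n}$ uniformly in $l$. Test this equation with $\chi u$, and the equation for $u$ with $\chi\phi_l$. This gives
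$$\int g\cdot\nabla(\chi u)=\int(uA_l\nabla\phi_l-\phi_lAF)\cdot\nabla\chi-I_l,$$
where
$$I_l=\int F\cdot(A-A_l)G_l,\qquad G_l=\chi\nabla\phi_l .$$
Since $u\in L^{n/(n-1)}(B')$ and $W^{1,2n}\subset L^\infty$, the first integral on the right is bounded by $C\|g\|_{2n}$, with $C$ independent of $g$ and $l$. It therefore suffices to prove
$$\liminf_{l\to\infty}|I_l|=0\quad\text{for each }g. \tag{7}$$
Indeed, (7) gives $\nabla(\chi u)\in L^{2n/(2n-1)}$, and Theorem B applies. From now on constants may depend on $g$ and $u$.

Write $E_l=E(r_l)$. Normalize $A_l$ at $x\in\operatorname{supp}\chi$ and apply Lemma 4(i), with a fixed $R$ and with $r=r_l\le C2^{-l}$. We get a vector $p$ with $|p|\le C/E_l$ such that the $L^2$ mean of $\nabla\phi_l-p$ on $B_{cr_l}(x)$ is at most $C2^{-\vartheta l}/E_l$. Moreover,
$$\operatorname{div}\big(A_l(\nabla\phi_l-p)\big)=\operatorname{div}(g-A_lp),\qquad|\nabla^jA_l|\le C2^{-l}r_l^{-j}\quad(j=1,2).$$
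The Schauder estimate at scale $r_l$ yields
$$\|G_l\|_\infty\le C/E_l,\qquad r_l\|\nabla G_l\|_\infty\le C2^{-\vartheta l}/E_l. \tag{8}$$
Put $\Psi=(A-A_l)G_l$, and split $F=(F-P_l)+P_l$.

*Fine scales.* Let $k\ge l$. On a cube of side $r_k$, $\Psi$ varies by at most
$$C(2^{-k}+2^{-l}r_k/r_l)/E_l\le C2^{-k}/E_l.$$
Since $P_{k+1}-P_k$ has mean zero on each dyadic cube of that side, and $P_k\to F$ in $L^1$,
$$\Big|\int(F-P_l)\cdot\Psi\Big|\le\frac C{E_l}\sum_{k\ge l}2^{-k}m_k. \tag{9}$$

*Coarse scales.* Extend the $P_k$ by zero and put $W=P_l\otimes G_l$. As $\varphi_l$ is even,
$$\int P_l\cdot\Psi=\frac12\iint\varphi_l(x-y)\,\big(A(x)-A(y)\big):\big(W(x)-W(y)\big)\,dx\,dy .$$
A function $P$ that is constant on the cubes of a grid of side $r$ satisfies $\|P(\cdot+h)-P\|_1\le C|h|r^{-1}\|P\|_1$. Apply this to each term of $P_l=P_{k_0}+\sum_{k<l}(P_{k+1}-P_k)$. For $|h|\le r_l$ we get
$$\|P_l(\cdot+h)-P_l\|_1\le C2^{-l}+C\sum_{k<l}2^{k-l}m_k .$$
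Together with (8) and $\|P_l\|_1\le\|F\|_{L^1(Q_*)}$, this gives
$$\Big|\int P_l\cdot\Psi\Big|\le\frac{C2^{-l}}{E_l}\Big(2^{-\vartheta l}+\sum_{k<l}2^{k-l}m_k\Big). \tag{10}$$

By (9), (10) and Lemma 5,
$$\sum_l2^lE_l|I_l|\le C\sum_l\Big(2^{-\vartheta l}+\sum_k2^{-|k-l|}m_k\Big)<\infty .$$
On the other hand, $E'(r)=\gamma\omega(r)E(r)/r$, so
$$\int_{r_{l+1}}^{r_l}E(r)\frac{dr}r\le\frac{E_l}{\gamma\,\omega(r_{l+1})}\le\frac4\gamma\,2^lE_l .$$
Thus $J=\infty$ forces $\sum2^lE_l=\infty$, and (7) follows. ∎

### Proof of regularity in Theorem 2

Suppose $\gamma\kappa\le m:=1+\beta$ and $F\in(L\log^\beta L)_{\rm loc}$. Enlarging $\omega$, we may assume $\gamma\kappa=m$. Then $1/E(r)\le C\log^m(1/r)$ for small $r$. We again prove (7).

We first show that $\|G_l\|_q\le Cq^m$ for all large $q$, uniformly in $l$. Let $\rho=e^{-Lq}$, with $L$ to be fixed, and let $x\in\operatorname{supp}\chi$. Put
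$$\hat A(y)=A_l(x+\rho y),\qquad\psi(y)=\rho^{-1}\big(\phi_l(x+\rho y)-\langle\phi_l\rangle_{B_\rho(x)}\big).$$
The function $\operatorname{div}(\hat A\nabla\psi)$ is uniformly bounded. Lemma 4(i) gives $\|\psi\|_{H^1(B)}\le Cq^m$, and hence $\|\psi\|_{W^{1,2n}(B_{3/4})}\le Cq^m$.

Take $\zeta\in C_c^\infty(B_{3/4})$ equal to $1$ on $B_{1/2}$. Then
$$\operatorname{div}\big(\hat A(0)\nabla(\zeta\psi)\big)=\operatorname{div}\big((\hat A(0)-\hat A)\zeta\nabla\psi\big)+f_0,$$
where $f_0=\operatorname{div}(\psi\hat A(0)\nabla\zeta)+\operatorname{div}(\zeta\hat A\nabla\psi)$ satisfies $\|f_0\|_{2n}\le Cq^m$. So $\|\nabla\Gamma*f_0\|_\infty\le Cq^m$, and the Calderón–Zygmund bound gives
$$\|\zeta\nabla\psi\|_q\le C_0\,q\,\omega(\rho)\|\zeta\nabla\psi\|_q+Cq^m,$$
with $C_0$ independent of $L$. Since $q\omega(\rho)=\kappa/L$, a large $L$ lets us absorb the first term. Thus $\langle|\nabla\phi_l|^q\rangle_{B_{\rho/2}(x)}\le(Cq^m)^q$. Covering $\operatorname{supp}\chi$ by $C\rho^{-n}$ such balls proves the bound on $\|G_l\|_q$.

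Summing the exponential series gives $\int_{B'}\exp(c|G_l|^{1/m})\le C$ for some $c>0$. Put $t_l=\log(1/r_l)$ and $\ell=\log(e+|F|)$. Where $c|G_l|^{1/m}\ge2\ell$, we have $|F||G_l|\le C\exp(c|G_l|^{1/m})$. Elsewhere, (8) gives $|G_l|\le C\min(\ell,t_l)^m$. As $\|A-A_l\|\le C/t_l$,
$$|I_l|\le\frac C{t_l}+C\int_{B'}|F|\,\ell^\beta\min(\ell/t_l,1).$$
This tends to $0$ by dominated convergence. ∎

## 5. Counterexamples for every modulus with $J<\infty$

Assume $J<\infty$. Then $E(r)\to0$ as $r\to0$. Hence $\omega$ is not Dini, and $\omega'(0+)=\infty$.

**Lemma 6.** *Let $A\in\mathcal C$ be defined on $\mathbb R^n$, and let $x_0\in B$ be extremal. There is a solution $u\in W_0^{1,1}(B)$ whose gradient is in $L^2$ outside every neighbourhood of $x_0$, but is not in $L^2$ on any neighbourhood of $x_0$. If $\int_0^1E(r)\log^\beta(1/r)\frac{dr}r<\infty$, then $\nabla u\in L\log^\beta L$.*

*Proof.* Normalize at $x_0$, so that $B$ becomes an ellipsoid $\Omega\ni0$. Take $R$ and $\phi$ from Lemma 4(ii), with $B_R\Subset\Omega$, and let $\rho_k=\tau^kR$. Since $J<\infty$, we have $\sum E(\rho_k)<\infty$. Define $u_k\in H_0^1(\Omega)$ by
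$$\int A\nabla u_k\cdot\nabla\psi=E(\rho_k)\langle\partial_1\psi\rangle_{B_{\rho_k}}\qquad\text{for all }\psi\in H^1_0(\Omega). \tag{11}$$
The energy estimate gives $\|\nabla u_k\|_2\le CE(\rho_k)\rho_k^{-n/2}$.

Let $j\le k$, and let $g\in L^2(\Omega;\mathbb R^n)$ vanish on $B_{\rho_j}$. Let $\psi\in H^1_0(\Omega)$ solve $\operatorname{div}(A\nabla\psi)=\operatorname{div}g$. By (11) and Lemma 4(i) on $B_{\rho_j}$, we have $|\int g\cdot\nabla u_k|\le CE(\rho_j)\rho_j^{-n/2}\|g\|_2$. Hence
$$\|\nabla u_k\|_{L^2(\Omega\setminus B_{\rho_j})}\le CE(\rho_j)\rho_j^{-n/2}. \tag{12}$$
Cauchy–Schwarz on each annulus and on $B_{\rho_k}$ now gives
$$\|\nabla u_k\|_{L^1(B_{\rho_j})}\le C\sum_{i\ge j}E(\rho_i)\qquad(j\le k).$$
So a subsequence converges weakly in $W_0^{1,1}(\Omega)$, and weakly in $H^1$ away from $0$. Its limit $u$ satisfies (12) for all $j$. It is a solution because $E(\rho_k)\to0$.

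Take $\chi\in C_c^\infty(B_R)$ equal to $1$ on $B_{R/2}$, and put $\psi=\chi\phi$ in (11). Using $\int A\nabla\phi\cdot\nabla(\chi u_k)=0$, we get for $k\ge1$
$$\frac{E(R)}4\le\int A\nabla u_k\cdot\nabla(\chi\phi)=\int(\phi A\nabla u_k-u_kA\nabla\phi)\cdot\nabla\chi .$$
The right-hand side passes to the limit, so $u\ne0$. If $\nabla u$ were in $L^2$ near $0$, then $u$ would be a solution in $H^1_0(\Omega)$, and would vanish.

Finally, $\log^\beta(e+t)\le Cj^\beta(1+\rho_j^nt)$ for $j\ge1$. By (12), the integral of $|\nabla u|\log^\beta(e+|\nabla u|)$ over $B_{\rho_{j-1}}\setminus B_{\rho_j}$ is at most $Cj^\beta E(\rho_j)$. This is summable under the last hypothesis. ∎

**Lemma 7.** *There is $A\in\mathcal C$ on $\mathbb R^n$, equal to $I$ outside $B$, whose extremal points are dense in $B$.*

*Proof. Step 1: the angular profile.* In the scalar case put $H(\theta)=(n\theta_1^2-1)I$. In the matrix case put
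$$\nu=\frac{Ke_1}{|Ke_1|},\qquad H=\nu\otimes e_1+e_1\otimes\nu-(\nu\cdot e_1)I .$$
Here $|Ke_1|\ge1$, $\|H\|=1$ and $H\nu=e_1$. In both cases $H$ is smooth and symmetric, $\|H\|\le n$, and $\log\|H\|$ is integrable on the sphere. By (2), and by oddness of the other components in the scalar case,
$$\Big\langle\frac H{\|H\|}Ke_1\Big\rangle_S=\gamma e_1. \tag{13}$$

*Step 2: bumps with a prescribed modulus.* Let $\sigma\le1$ be a modulus. Let $D$ be an $\varepsilon_0$-Lipschitz map from $\mathbb R^n$ to the symmetric matrices, where $\varepsilon_0\le\frac14$ is a small constant. Put
$$b=\sigma(\|D\|)\,D/\|D\|,$$
with $b=0$ where $D=0$. We claim that $e^b$ has oscillation at most $\sigma(r)$ on every ball $B_r(y)$.

If $\|D\|\le r$ on the ball, take $M=I$. Otherwise $\|D\|\ge r/2$ on the whole ball. Concavity of $\sigma$ then gives $\|b-b(y)\|\le6\varepsilon_0\sigma(r)$ there. Since $\|b\|\le1$, the matrix $M=e^{b(y)}$ works if $\varepsilon_0$ is small.

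Note also that $b$ is locally Lipschitz off the closed nowhere dense set $\partial\{D\ne0\}$.

*Step 3: induction.* Let $(U_j)_{j\ge1}$ be a base of open balls for $B$. We construct coefficients $A_j$, scalar in the scalar case, points $x_j\in U_j$, and numbers $c_j>0$ such that:

1. $A_j$ has oscillation at most $\omega(r)-c_jr$ on all balls of radius $r\le1$.
2. $A_j=I$ outside $B$, and $A_j$ is locally Lipschitz off a closed nowhere dense set $Z_j\supset\{x_1,\dots,x_j\}$.
3. $x_j$ is extremal for $A_j$.
4. $\|A_j(x)-A_{j-1}(x)\|\le2^{-j-1}\min(1,|x-x_1|,\dots,|x-x_{j-1}|)$.

Start with $A_0=I$, $c_0=\omega(1)$ and $Z_0=\emptyset$. Given $A_j$, choose $z=x_{j+1}\in U_{j+1}\setminus Z_j$ and put $G=A_j^{1/2}$. As $G$ is Lipschitz near $z$, there are $L,\delta>0$ such that $B_{3\delta}(z)\Subset B\setminus Z_j$ and
$$G(x)PG(x)\le e^{L|x-y|}G(y)PG(y)\qquad\text{for }x,y\in B_{3\delta}(z),\ \ e^{-1}I\le P\le eI .$$
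Since $\omega'(0+)=\infty$, we can decrease $\delta$ so that $\sigma(r)=\omega(r)-(L+c_j)r$ is increasing and at most $1$ on $[0,\delta]$. Extend $\sigma$ as a constant beyond $\delta$.

Let $T$ be the normalizing matrix of $A_j$ at $z$. For $\rho\le\delta$ define
$$D(z+Ty)=\epsilon\min\big(|y|,(\rho-|y|)_+\big)\,H(y/|y|).$$
Choose $\epsilon\le1/n$, independently of $\rho$, so that $D$ is $\varepsilon_0$-Lipschitz. With $b$ from Step 2, set $A_{j+1}=Ge^bG$. This differs from $A_j$ only in $B_\rho(z)$, and $\|b\|\le\sigma(\rho)$.

A ball of radius $r\le\delta$ that meets $B_\rho(z)$ lies in $B_{3\delta}(z)$. On it, $A_{j+1}$ has oscillation at most $\sigma(r)+Lr=\omega(r)-c_jr$. On a ball of radius $r\in[\delta,1]$, the oscillation is at most $\omega(r)-c_jr+\sigma(\rho)$. So properties 1, 2 and 4 hold for small $\rho$, with $c_{j+1}=c_j/2$.

After normalization at $z$, we have for small $s$
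$$\tilde A_{j+1}(s\theta)=I+\omega\big(\epsilon\|H(\theta)\|s\big)\frac{H(\theta)}{\|H(\theta)\|}+O\big(s+\omega(s)^2\big).$$
For $0<t\le1$,
$$\int_0^1\big(\omega(s)-\omega(ts)\big)\frac{ds}s\le\omega(1)\log\frac1t .$$
Property 3 now follows from (13), (1) and the integrability of $\log\|H\|$.

By property 4, $A_j$ converges uniformly to some $A$ with $\|A-I\|\le\frac12$. By property 1, $A\in\mathcal C$. Also $\|A(x)-A_j(x)\|\le|x-x_j|$, so every $x_j$ is extremal for $A$. ∎

### Proof of Theorem 1(b) and of existence in Theorem 2

Take $A$ from Lemma 7, and let $X$ be the Banach space of its solutions in $W^{1,1}_0(B)$. The solutions given by Lemma 6 at the distinct points $x_j$ are linearly independent, so $\dim X=\infty$.

For $j,m\in\mathbb N$, the set $\{u\in X:\|\nabla u\|_{L^2(U_j)}\le m\}$ is closed by Fatou's lemma. It has empty interior, because adding any nonzero multiple of the solution singular at $x_j$ leaves the set. By Baire's theorem, a residual set of $u\in X$ has $\nabla u\notin L^2(U_j)$ for every $j$. By Theorem B, such a function lies in no $W^{1,p}(U)$ with $p>1$.

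In Theorem 2, the inequality $\gamma\kappa>1+\beta$ gives the last hypothesis of Lemma 6. The same argument then applies in the Banach space of those $u\in X$ with $\nabla u\in L\log^\beta L$. ∎

## 6. Hölder continuous solutions with compact support

We use convex integration with a defect that tends to zero in $L^1$, in the spirit of [1,9]. The building block is a truncated singular solution for a checkerboard coefficient of the kind studied by Kellogg [6].

**Lemma 8.** *There are $c\in(0,1)$ and $C$, depending only on $n$, with the following property. For every small $\eta>0$ and every unit vector $e$, there are $b,w\in C_c^\infty(B_{1/2})$ and a divergence-free $V\in C_c^\infty(B_{1/2};\mathbb R^n)$ such that*
$$\int\big(|e+(1+b)\nabla w-V|-1\big)\le-c, \tag{14}$$
$$|b|\le C\eta,\qquad\|b\|_1\le Ce^{-1/\eta},\qquad\|\nabla w\|_1\le C/\eta,\qquad\|b\|_{C^1}+\|w\|_{C^2}+\|V\|_{C^1}\le e^{C/\eta}.$$

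*Proof.* By rotation we may take $e=e_1$. We first work in the plane, with $z=re^{it}$. For a complex-valued $W$ put
$$\mathcal E_b(W)=(1+b)\nabla\operatorname{Re}W-(\partial_2,-\partial_1)\operatorname{Im}W .$$
This vanishes wherever $b$ is constant and $(1+b)\operatorname{Re}W+i\operatorname{Im}W$ is holomorphic. Also $\mathcal E_b(-\bar z/2)=-e_1-be_1/2$.

Let $\mu=1-\eta$ and $k=\tan(\mu\pi/4)=1+O(\eta)$. Define an odd function $\Phi$ by
$$\Phi(z)=r^{-\mu}\begin{cases}\cos\mu t-i\sin\mu t,&|t|\le\pi/4,\\ k^{-1}\sin\mu(\tfrac\pi2-t)-ik\cos\mu(\tfrac\pi2-t),&\pi/4\le t\le3\pi/4.\end{cases}$$
The formulas match on the diagonals, so $\Phi$ is locally Lipschitz away from $0$. It is holomorphic in the two horizontal sectors. In the upper sector,
$$k^2\operatorname{Re}\Phi+i\operatorname{Im}\Phi=-ike^{i\mu\pi/2}z^{-\mu}$$
is holomorphic, and the lower sector follows by oddness. On $1\le r\le2$, the function $\Phi-1/z$ and its gradient are $O(\eta)$.

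Put $\rho=e^{-1/\eta}$ and $\rho'=\rho e^{-C_0/\eta}$, with $C_0\ge1$ to be fixed. Let $b=k^2-1$ in the part of the vertical sectors where $r<\rho$, and $b=0$ elsewhere. Let $\xi_s=\xi(r/s)$, where $\xi$ is smooth, equals $0$ on $[0,1]$ and equals $1$ on $[2,\infty)$. Define
$$W=\frac12\Big(\frac{\xi_\rho}z+(1-\xi_\rho)\,\xi_{\rho'}\,\rho^{-1}\Phi(z/\rho)-\bar z\Big)\quad\text{for }r\le1,$$
and $W=0$ for $r>1$. This function is Lipschitz, since $1/z=\bar z$ on the unit circle. It satisfies $|W|\le C/r$ and $|\nabla W|\le C\max(r,\rho')^{-2}$. Hence $\|W\|_1\le C$ and $\|\nabla W\|_1\le C\log(1/\rho')$.

In the unit disc, the field $e_1+\mathcal E_b(W)$ is:

* zero for $r>2\rho$;
* $O(\eta\rho^{-2})$ for $\rho<r<2\rho$;
* $O(\eta)$ for $2\rho'<r<\rho$;
* $O\big(\eta+(\rho')^{-2}(\rho'/\rho)^\eta\big)$ for $r<2\rho'$.

Its $L^1$ norm on the disc is therefore at most $C(\eta+e^{-C_0})$, with $C$ absolute. Fix $C_0$ so that this is at most $1$ for small $\eta$. Then
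$$\int_{\mathbb R^2}\big(|e_1+\mathcal E_b(W)|-1\big)\le1-\pi<-2.$$

Now mollify $b$ and $W$ at scale $(\rho')^3$. The new $\mathcal E_b(W)$ differs from the mollification of the old one only within distance $(\rho')^3$ of the jumps of $b$. The difference has $L^1$ norm at most $C(\rho')^3(\rho')^{-2}$. By Jensen's inequality, the last integral is at most $-1$ for the smooth pair. Their derivatives up to order two are at most $C(\rho')^{-6}\le e^{C/\eta}$.

Finally write $x=(x',x'')\in\mathbb R^2\times\mathbb R^{n-2}$. Take smooth $\zeta,\tilde\zeta$ with values in $[0,1]$, supported in $|x''|<\frac14$, with $\zeta\not\equiv0$ and $\tilde\zeta=1$ on $\operatorname{supp}\zeta$. If $n=2$, omit these factors. As the final $b$, $w$, $V$ take
$$\tilde\zeta(x'')\,b(x'/s),\qquad s\,\zeta(x'')\operatorname{Re}W(x'/s),\qquad\zeta(x'')\big((\partial_2,-\partial_1,0,\dots,0)\operatorname{Im}W\big)(x'/s).$$
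The last field is divergence-free. By convexity, $|e_1+\zeta X|-1\le\zeta(|e_1+X|-1)$. So the integral in (14) is at most $-s^2\int\zeta+Cs^3$, where the second term comes from $\nabla\zeta$ and $\|W\|_1\le C$. A small fixed $s$ gives (14). The other bounds follow from those in the plane. ∎

### Proof of Theorem 3

Put $m=\beta+2$, and choose $\lambda>1$ with $\lambda^m(1-c)\le1$. For $j\ge-1$ set
$$\eta_j=\eta_0\lambda^{-j},\qquad h_j=e^{-L/\eta_j}.$$
Take $\eta_0$ so small that Lemma 8 applies and both products $\prod_{j\ge0}(1\pm C\eta_j)$ lie in $[1-\varepsilon,1+\varepsilon]$. The number $L$ will be large. Constants $C$ below do not depend on $j$ or $L$.

**The iteration.** We construct smooth $a_j$, $u_j$ and divergence-free fields $\sigma_j$, starting from $a_0=1$, $u_0=v$, $\sigma_0=0$. The defect is $R_j=a_j\nabla u_j-\sigma_j$.

Divide $\mathbb R^n$ into cubes $Q$ of side $h_j$ with centres $x_Q$, and put $R_Q=R_j(x_Q)$. If $R_Q=0$, change nothing on $Q$. Otherwise take $b,w,V$ from Lemma 8, with $\eta=\eta_j$ and $e=R_Q/|R_Q|$. With $y=(x-x_Q)/h_j$, set on $Q$
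$$a_{j+1}=a_j(1+b(y)),\qquad u_{j+1}=u_j+\frac{h_j|R_Q|}{a_j(x_Q)}w(y),\qquad\sigma_{j+1}=\sigma_j+|R_Q|V(y).$$
These functions are smooth, $\operatorname{div}\sigma_{j+1}=0$, and $|a_{j+1}-1|\le\varepsilon$. The union of the supports of $u_j$, $\sigma_j$ and $a_j-1$ grows by at most $h_j$ at step $j$. For large $L$ it stays in a fixed compact subset of $B$. On $Q$,
$$\begin{aligned}R_{j+1}={}&|R_Q|\big(e+(1+b)\nabla w-V\big)+a_jb\,\nabla u_j\\&+(R_j-R_Q)+\Big(\frac{a_j}{a_j(x_Q)}-1\Big)|R_Q|(1+b)\nabla w ,\end{aligned} \tag{15}$$
where $b$, $\nabla w$ and $V$ are evaluated at $y$.

**Uniform bounds.** Let $\Lambda_j=1+\|\nabla u_j\|_\infty+\|\sigma_j\|_\infty$. Let $\Theta_j$ be the sum of the Lipschitz constants of $a_j$, $\nabla u_j$ and $\sigma_j$. Lemma 8 gives
$$\Lambda_{j+1}\le e^{C/\eta_j}\Lambda_j,\qquad\Theta_{j+1}\le2\Theta_j+e^{C/\eta_j}\Lambda_j/h_j .$$
Since $\sum_{i\le j}1/\eta_i\le C/\eta_j$, it follows that
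$$\Lambda_j\le e^{C/\eta_j},\qquad h_j\Theta_j\le e^{C/\eta_j}\frac{h_j}{h_{j-1}}=\exp\frac{C-L(1-1/\lambda)}{\eta_j}.$$
So, for large $L$, the number $h_j\Theta_j$ and both terms on the second line of (15) are bounded by $e^{-1/\eta_j}$, for all $j$.

**Bounds in $L^1$.** Let $\delta_j=\|R_j\|_1$ and $M_j=\|\nabla u_j\|_1$. The uniform bounds give
$$\sum_Q|Q||R_Q|\le\delta_j+Ce^{-1/\eta_j},\qquad\sup_Q|\nabla u_j|\le\langle|\nabla u_j|\rangle_Q+C.$$
From (15) and Lemma 8 we obtain
$$\delta_{j+1}\le(1-c)\delta_j+Ce^{-1/\eta_j}(1+M_j),\qquad\|\nabla(u_{j+1}-u_j)\|_1\le\frac C{\eta_j}\big(\delta_j+e^{-1/\eta_j}\big).$$
Since $m\ge2$ and $\lambda^m(1-c)\le1$, the quantity $Y_j=1+M_j+\delta_j\eta_j^{-m}$ satisfies $Y_{j+1}\le(1+C\eta_j)Y_j$. It is therefore bounded, and
$$\delta_j\le C\eta_j^m,\qquad\|\nabla(u_{j+1}-u_j)\|_1\le C\eta_j^{\beta+1}.$$

**Convergence.** If $\|f\|_1\le s$ and $\|f\|_\infty\le t$, the Luxemburg norm of $f$ in $L\log^\beta L$ is at most $s\log^\beta(e+t/s)$. As $\|\nabla(u_{j+1}-u_j)\|_\infty\le e^{C/\eta_j}$, the norm of $\nabla(u_{j+1}-u_j)$ in $L\log^\beta L$ is at most $C\eta_j$, which is summable.

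Thus $u_j\to u$ in $W^{1,1}$, with $\nabla u\in L\log^\beta L$. Also $a_j\to a$ uniformly, with $\|a-a_j\|_\infty\le C\eta_j$. Since $\delta_j\to0$, the divergence-free fields $\sigma_j$ converge to $a\nabla u$ in $L^1$. Hence $\operatorname{div}(a\nabla u)=0$ in $\mathbb R^n$.

Interpolating between the sup bounds for $u_{j+1}-u_j$ and its gradient gives
$$\|u-v\|_{C^{0,\alpha}}\le C\sum_{j\ge0}h_j^{1-\alpha}e^{C/\eta_j}.$$
This is at most $\varepsilon$ for large $L$.

Finally, if $h_{j+1}<|x-y|\le h_j$, then
$$|a(x)-a(y)|\le h_j\Theta_j+2\|a-a_j\|_\infty\le C\eta_{j+1}\le\frac{CL}{\log(1/|x-y|)} .$$
For $h_0<|x-y|\le\frac12$, the required bound follows from the boundedness of $a$. ∎

## References

1. K. Astala, D. Faraco, L. Székelyhidi Jr., *Convex integration and the $L^p$ theory of elliptic equations*, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) 7 (2008), 1–50.
2. H. Brezis, *On a conjecture of J. Serrin*, Rend. Lincei Mat. Appl. 19 (2008), 335–338.
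3. H. Brezis, appendix to A. Ancona, *Elliptic operators, conormal derivatives and positive parts of functions*, J. Funct. Anal. 257 (2009), 2124–2158.
4. H. Dong, S. Kim, *On $C^1$, $C^2$, and weak type-(1,1) estimates for linear elliptic operators*, Comm. Partial Differential Equations 42 (2017), 417–435; arXiv:1607.04361.
5. T. Jin, V. Maz'ya, J. Van Schaftingen, *Pathological solutions to elliptic problems in divergence form with continuous coefficients*, C. R. Math. Acad. Sci. Paris 347 (2009), 773–778; arXiv:0904.1674.
6. R. B. Kellogg, *On the Poisson equation with intersecting interfaces*, Applicable Anal. 4 (1974/75), 101–129.
7. V. Kozlov, V. Maz'ya, *Asymptotics of a singular solution to the Dirichlet problem for an elliptic equation with discontinuous coefficients near the boundary*, in Function Spaces, Differential Operators and Nonlinear Analysis, Birkhäuser, 2003, 75–115.
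8. V. Maz'ya, R. McOwen, *Gradient estimate for solutions of second-order elliptic equations*, arXiv:2111.11479.
9. S. Modena, L. Székelyhidi Jr., *Non-uniqueness for the transport equation with Sobolev vector fields*, Ann. PDE 4 (2018), article 18.
10. J. Serrin, *Pathological solutions of elliptic differential equations*, Ann. Scuola Norm. Sup. Pisa (3) 18 (1964), 385–387.
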